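\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\Om}{\Omega}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Edge}{Edge}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\VERT}{Vert}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Av}{Av}

\begin{document}

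\title{The Leading Term of a Topological Recursion Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

Consider the moduli stack $\Mbar_{g,n}$ of stable curves, with its
cotangent line classes $\psi_1,\dots,\psi_n$. A topological recursion
relation is a formula which writes a monomial in these classes as a sum of
boundary cycles. It gives a differential equation for Gromov-Witten
potentials, in which a boundary cycle contributes one correlation function
for each component of its generic curve. This paper is about the terms with
the fewest components.

Let $\beta_{g,n}$ be the push-forward of $1$ by the morphism
$\Mbar_{0,2g+n}\to\Mbar_{g,n}$ which glues $g$ pairs of points. In genus
$1$, we have $\psi_1=\frac1{24}\beta_{1,1}$. In genus $2$, the formulas of
Mumford \cite{Mumford} and Getzler \cite{Getzler} begin
\begin{equation} \label{genus2}
\psi_1^2 = \tfrac{1}{960}\,\beta_{2,1} + \dotsb , \qquad
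\psi_1\psi_2 = \tfrac{1}{576}\,\beta_{2,2} + \dotsb ,
\end{equation}
and their remaining terms are supported on reducible curves.%
\footnote{The preprint of \cite{Getzler} gives the second coefficient
with opposite signs in the formula for cycles and in the formula for
correlation functions. The sign in \eqref{genus2} is confirmed in
Section~\ref{sumrule}.}
Getzler shows that the fourteen cycles in his formula are a basis of
$H^4(\Mbar_{2,2},\Q)$, so that its coefficients are unique. He conjectures
that in genus $g$, every monomial of degree $g$ is a boundary class.

Following work of Looijenga \cite{Looijenga}, this conjecture was proved by
Ionel \cite{Ionel}. Faber and Pandharipande \cite{FP} showed that the
boundary terms may be taken to be tautological, and Clader, Janda, Wang and
Zakharov \cite{CJWZ} that they may be taken free of $\kappa$ classes. The
most precise extension of \eqref{genus2} known to us is due to Janda and
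Wang \cite[Theorem 1]{JW}. Confirming a prediction of Kimura and Liu
\cite{KL}, they construct, for $k_1+\dots+k_n=g$, a relation
\begin{equation} \label{JW}
\psi_1^{k_1}\dots\psi_n^{k_n} = \frac{\beta_{g,n}}{8^g\prod_i(2k_i+1)!!}
+ \text{cycles supported on reducible curves} .
\end{equation}
In general, there are many relations with the same left-hand side. Janda
and Wang conjecture \cite[Section 1.2]{JW} that the coefficient of
$\beta_{g,n}$ does not depend on which one is chosen. If it did, the first
term in \eqref{JW} could be removed altogether.

Our first result proves this conjecture. It does so in cohomology, and
allows the remaining terms to be arbitrary classes supported on reducible
curves. Let $\Mbar_{g,n}^{\le s}$ be the open substack of curves with at
most $s$ irreducible components, and put $N=2g-2+n$. Let
$\kappa_{l_1,\dots,l_m}$ be the push-forward of
$\psi_{n+1}^{l_1+1}\dots\psi_{n+m}^{l_m+1}$ from $\Mbar_{g,n+m}$ to
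$\Mbar_{g,n}$.

\begin{theorem} \label{irreducible}
The class $\beta_{g,n}$ is non-zero in $H^{2g}(\Mbar_{g,n}^{\le1},\Q)$.
Consequently, the tautological ring of $\Mbar_{g,n}^{\le1}$, which vanishes
above degree $g$, is one-dimensional in degree $g$, both in the Chow ring
and in cohomology. If $\sum k_i+\sum l_j=g$, then on $\Mbar_{g,n}^{\le1}$,
$$
\psi_1^{k_1}\dots\psi_n^{k_n}\,\kappa_{l_1,\dots,l_m} =
\frac{N(N+1)\dots(N+m-1)}{8^g\prod_i(2k_i+1)!!\prod_j(2l_j+1)!!}\,
\beta_{g,n} ,
$$
and no other coefficient of $\beta_{g,n}$ is possible.
\end{theorem}

We obtain this as the first case of a theorem covering all degrees from $g$
to $3g-3+n$. Write the degree as $d=g-1+s$, where $1\le s\le N$. Let
$\CG_s$ be the set of stable graphs of genus $g$ with $n$ legs and $s$
vertices, all of genus $0$. Such a graph $G$ has $d$ edges; let $\beta_G$
be the push-forward of $1$ by its gluing morphism. By the results of Graber
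and Vakil \cite{GV} and of \cite{FP}, every tautological class $x$ of
degree $d$ has an expansion
\begin{equation} \label{leading}
x = \sum_{G\in\CG_s} c_G\,\beta_G + y , \qquad
\text{where $y$ vanishes on $\Mbar_{g,n}^{\le s}$.}
\end{equation}
We call the sum over $\CG_s$ the leading term of the expansion. Our main
result shows that the leading term of a monomial can never be removed.

\begin{theorem} \label{main}
Let $1\le s\le N$ and $d=g-1+s$. There is a linear form on
$H^{2d}(\Mbar_{g,n}^{\le s},\R)$ which is strictly positive
\begin{enumerate}
\item on each of the cycles $\beta_G$, $G\in\CG_s$, and
\item on each monomial of degree $d$ in the classes $\psi_i$, the classes
$\kappa_a$, and arbitrary nef and big divisors of $\Mbar_{g,n}$.
\end{enumerate}
\end{theorem}

This determines exactly how far into the boundary each monomial may be
moved.

\begin{corollary} \label{depth}
Let $x$ be a non-zero homogeneous polynomial of degree $d\le3g-3+n$ in the
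symbols $\psi_i$ and $\kappa_a$, with non-negative coefficients, and let
$s\ge1$. The following conditions are equivalent:
\begin{enumerate}
\item $d\ge g+s$;
\item $x$ is rationally equivalent to a cycle supported on curves with more
than $s$ components of geometric genus $0$;
\item $x$ is homologous to a cycle supported on curves with more than $s$
components.
\end{enumerate}
\end{corollary}

The implication from (1) to (2) is the Theorem $\star$ of \cite{GV}, and
the new assertion is that (3) implies (1).

When $s\ge2$, the individual coefficients $c_G$ need not be unique, as one
sees already on $\Mbar_{0,4}$, and we do not determine all the relations
among the cycles $\beta_G$. There is nevertheless an explicit formula which
extends \eqref{JW} to every degree. Call the connected components of the
complement of a vertex $v$ in a graph $G$ the branches at $v$. The size
$|b|$ of a branch is the number of flags of $v$ which it contains; thus, a
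loop at $v$ is a branch of size $2$. Put
$$
\mu(G) = \sum_v \prod_b \bigl( 1+(-1)^{|b|} \bigr) ,
$$
where $v$ runs over the vertices such that all \emph{other} vertices of $G$
are trivalent, and $b$ runs over the branches at $v$ which contain no leg.
Let $\<\tau_{k_1}\dots\tau_{k_n}\>_g$ be the integral of
$\psi_1^{k_1}\dots\psi_n^{k_n}$ over $\Mbar_{g,n}$. We set this symbol to
zero if an index is negative, with the exception that
$\<\tau_{-k-1}\tau_k\>_0=(-1)^k$.

\begin{theorem} \label{rule}
Let $n\ge1$, and let $x=\psi_1^{k_1}\dots\psi_n^{k_n}$ have degree
$d=g-1+s$, where $1\le s\le N$. Every expansion \eqref{leading} of $x$ in
cohomology satisfies
$$
\sum_{G\in\CG_s} \mu(G)\,c_G = \sum_{h=0}^g \frac{(-1)^h}{24^h\,h!}\,
\<\tau_{N-s+1-3h}\,\tau_{k_1}\dots\tau_{k_n}\>_{g-h} .
$$
\end{theorem}

The proofs follow the method of Faber \cite{Faber}, who detects classes on
the moduli space of smooth curves by integrating them against
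$\lambda_g\lambda_{g-1}$; Pixton \cite{Pixton} has recently used multiples
of $\lambda_g\lambda_{g-2}$ in the same way. Such classes cannot detect
$\beta_G$ when $g>0$, since $\lambda_g\beta_G=0$. In Part 1, we construct a
substitute. We take Chern classes of eigenbundles of the Hodge bundle of a
cyclic cover of degree $r$, average them over all covers by means of
Chiodo's formula \cite{Chiodo}, and let $r$ tend to infinity. (Janda,
Pandharipande, Pixton and Zvonkine \cite{JPPZ} also study this formula for
large $r$. They fix the integers $a_i$ which specify the monodromy, whereas
we fix the ratios $a_i/r$.) The limiting classes are nef, and they vanish
on curves with too many components. In Part 2, we apply them to the leading
term \eqref{leading}. The particular classes which enter the proof of
Theorem \ref{rule} occur in the relations of Liu and Pandharipande
\cite{LP}, and the sums on its right-hand side occur in the work of Liu and
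Xu \cite{LX}.

We work over $\C$. Chow groups have rational coefficients, and a class in
$H^{2k}$ is said to have degree $k$.

\part{Averages over cyclic covers}

\section{Dual graphs and weightings}

\subsection{Dual graphs}
A stable graph $G$ has sets of vertices, edges and flags $\VERT(G)$,
$\Edge(G)$ and $\Flag(G)$; the legs are included among the flags. A vertex
$v$ has genus $g(v)$ and valence $n(v)$. Put $N(v)=2g(v)-2+n(v)\ge1$. If
$G$ has genus $g$ and $n$ legs, then
\begin{equation} \label{euler}
\sum_{v\in\VERT(G)} N(v) = 2g-2+n .
\end{equation}
Denote the gluing morphism of $G$ by
$$
\xi_G : \Mbar_G = \prod_{v\in\VERT(G)} \Mbar_{g(v),n(v)} \to \Mbar_{g,n} ,
$$
so that $\beta_G=\xi_{G*}1$. The forgetful morphism
$\pi:\Mbar_{g,n+m}\to\Mbar_{g,n}$ is flat, and for any class $z$ on
$\Mbar_G$,
\begin{equation} \label{pullback}
\pi^*\xi_{G*}z = \sum_{G'} \xi_{G'*}z' .
\end{equation}
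Here, the sum is over the $|\VERT(G)|^m$ ways of attaching the new legs to
vertices of $G$, and $z'$ is the pullback of $z$ to $\Mbar_{G'}$.

\begin{lemma} \label{gysin}
A cohomology class on $\Mbar_{g,n}$ which vanishes on $\Mbar_{g,n}^{\le s}$
is a sum of classes $\xi_{G*}z$, where each graph $G$ has more than $s$
vertices.
\end{lemma}
\begin{proof}
The complement of $\Mbar_{g,n}^{\le s}$ is the union of the images of the
smooth proper stacks $\Mbar_G$ with $|\VERT(G)|>s$. The lemma is therefore
a case of Corollaire 8.2.8 of Deligne \cite{Deligne}, which holds with
rational coefficients for Deligne-Mumford stacks.
\end{proof}

\subsection{Weightings}
Let $\TT=\R/\Z$, and let $\TT^n_0$ be the torus of all $\alpha\in\TT^n$
with $\alpha_1+\dots+\alpha_n=0$. We write
$\alpha_J=\sum_{i\in J}\alpha_i$.

\begin{definition}
A weighting of $G$ is a function $w:\Flag(G)\to\TT$ whose values sum to
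zero over the two flags of each edge, and over the flags of each vertex.
\end{definition}

Let $W(G)$ be the group of weightings, and let $W(G,\alpha)$ be the set of
those which take the values $\alpha\in\TT^n_0$ on the legs. Choose a
spanning tree of $G$. The values of a weighting on the legs, and on one
flag of each of the $b_1(G)$ edges outside the tree, give an isomorphism
\begin{equation} \label{torus}
W(G) \cong \TT^n_0\times\TT^{b_1(G)} .
\end{equation}
All integrals over tori and their cosets are taken with the invariant
measure of total mass $1$. Contraction of an edge $e$ induces a surjection
$W(G,\alpha)\to W(G/e,\alpha)$, which preserves these measures. The
restriction of $w$ to the flags of a vertex $v$ is written
$w|v\in\TT_0^{n(v)}$.

For $k\ge2$, let $B_k$ be the continuous function on $\TT$ which agrees
with the $k$th Bernoulli polynomial on $[0,1]$. Writing
$e(t)=\exp(2\pi\sqrt{-1}\,t)$, we have
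\begin{equation} \label{fourier}
B_k(t) = \gamma_k \sum_{\nu\ne0} \frac{e(\nu t)}{\nu^k} , \qquad
\gamma_k = -\frac{k!}{(2\pi\sqrt{-1})^k} .
\end{equation}
In particular, $B_k(-t)=(-1)^kB_k(t)$, and $B_k$ has mean zero.

\section{Hodge bundles of cyclic covers}

Let $\alpha\in\TT^n_0$ satisfy $r\alpha=0$, and write $\alpha_i=a_i/r$ with
$0\le a_i<r$. Let $\Hbar=\Hbar^r_{g,n}(\alpha)$ be the stack of admissible
$\mu_r$-covers $\widetilde C\to C$ of stable curves $(C,z_1,\dots,z_n)$,
not necessarily connected, with monodromy $\alpha$ \cite{ACV}. Our
convention is that a fixed faithful character of $\mu_r$ cuts out of the
direct image of $\CO_{\widetilde C}$ a sheaf $\CL$ such that
$\CL^r\cong\CO(-\sum a_iz_i)$ when $C$ is smooth.

The stack $\Hbar$ is smooth and proper, and the morphism
$\epsilon:\Hbar\to\Mbar_{g,n}$ is flat with finite fibres. The fibre over a
smooth curve consists of $r^{2g}$ covers, all with the same automorphism
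group. Define the average of a class $z$ on $\Hbar$ to be
$$
\Av_r(z) = \epsilon_*z/\deg\epsilon .
$$
When $\alpha=0$, the trivial covers form a connected component of $\Hbar$,
which has weight $r^{-2g}$ in this average.

Let $p$ be the projection from the universal curve $C$ to $\Hbar$. Put
$E=(R^1p_*\CL)^\vee$, and define $E'$ in the same way using the inverse
character. These vector bundles are direct summands of the Hodge bundle of
$\widetilde C$. The sheaf $p_*\CL$ vanishes, except on the component of
trivial covers, where it is a torsion line bundle. Thus
$\ch_k(Rp_*\CL)=(-1)^{k+1}\ch_k(E)$ for $k\ge1$. We use three standard
facts.
\begin{enumerate}
\item[(A)] The bundles $E$ and $E'$ are nef. Indeed, the Hodge bundle of a
complete one-parameter family of nodal curves is nef by Fujita's theorem
\cite{Fujita}. (If the general fibre is singular, then after a finite base
change the Hodge bundle is an extension of a trivial bundle by the Hodge
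bundle of the normalization.)
\item[(B)] Mumford's relation holds in the form $c(E)\,c(E'^\vee)=1$; see
Bryan, Graber and Pandharipande \cite{BGP}.
\item[(C)] On the component of trivial covers, $E$ and $E'$ have the rank
and the rational Chern classes of the Hodge bundle $\EE$. On every other
component, $E\oplus E'$ has rank $2g-2+\#\{i\mid\alpha_i\ne0\}$, by the
Riemann-Roch theorem.
\end{enumerate}

The next lemma is the analogue for $E$ of the familiar identities
$\lambda_g^2=0$ and $\lambda_g\lambda_{g-1}=\pm(2g-1)!\ch_{2g-1}(\EE)$.

\begin{lemma} \label{top}
Consider a component of $\Hbar$ on which $E\oplus E'$ has rank $\rho$.
\begin{enumerate}
\item If $k\ge\max(\rho,1)$, then $c_k(E\oplus E')=0$ and $\ch_k(E)=0$.
\item If $k=\rho-1\ge1$, then $c_k(E\oplus E')=\pm2\,k!\ch_k(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may suppose that $\rho\ge1$. Let $a$ and $b$ be the ranks of $E$ and
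$E'$, and let $c_i$ and $c'_i$ be their Chern classes, with
$c_{-1}=c'_{-1}=0$. The part of (B) of degree $\rho$ says that
$c_\rho(E\oplus E')=c_ac'_b=0$. By (B), the logarithmic derivative of the
Chern polynomial of $E$ is
$$
\sum_{k\ge1} (-1)^{k-1}k!\ch_k(E)\,t^{k-1} =
\Bigl( \sum_{i=1}^a i\,c_i\,t^{i-1} \Bigr)
\Bigl( \sum_{j=0}^b c'_j\,(-t)^j \Bigr) .
$$
Since $c_ac'_b=0$, the right-hand side has no terms of degree $\rho-1$ or
higher. This proves~(1).

If $\rho\ge2$, the part of (B) of degree $\rho-1$ says that
$c_ac'_{b-1}=c_{a-1}c'_b$. Call this class $z$. Then
$c_{\rho-1}(E\oplus E')=2z$, while the coefficient of $t^{\rho-2}$ above is
$(-1)^{b-1}(a-(a-1))z$. This proves (2).
\end{proof}

\section{The limit of Chiodo's formula}

\subsection{The sum over graphs}
Let $t_1,t_2,\dots$ be variables, and put
$$
\phi(w,\psi) = \exp\Bigl( -\sum_{k\ge1} t_kB_{k+1}(w)\,\psi^k \Bigr) .
$$
Since $\phi(w,\psi)\phi(-w,-\psi)=1$, we may associate to a weighting $w\in
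W(G,\alpha)$ the class
$$
\Phi_G(w) = \prod_{v\in\VERT(G)} e^{\sum_k t_kB_{k+1}(0)\kappa_k(v)}
\prod_{i=1}^n \phi(\alpha_i,\psi_i)
\prod_{\{f,f'\}\in\Edge(G)}
\frac{1-\phi(w_f,\psi_f)\,\phi(w_{f'},\psi_{f'})}{\psi_f+\psi_{f'}}
$$
on $\Mbar_G$. Chiodo's formula \cite{Chiodo} for $\ch(Rp_*\CL)$, when
exponentiated and pushed forward to $\Mbar_{g,n}$, reads
\begin{equation} \label{chiodo}
\Av_r \exp\Bigl( \sum_{k\ge1} t_k\,(k+1)!\ch_k(Rp_*\CL) \Bigr) =
\sum_G \frac{r^{-b_1(G)}}{|\Aut(G)|}
\sum_{\substack{w\in W(G,\alpha)\\ rw=0}} \xi_{G*}\Phi_G(w) ,
\end{equation}
where $G$ runs over the stable graphs of genus $g$ with $n$ legs. (The
expansion is written out in Corollary 4 of \cite{JPPZ} for the values of
$t_k$ which give the total Chern class; the values play no role in its
derivation.)

\begin{definition}
For any $\alpha\in\TT^n_0$, let
$$
\Phi_{g,n}(\alpha) = \sum_G \frac{1}{|\Aut(G)|} \int_{W(G,\alpha)}
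\xi_{G*}\Phi_G(w)\,dw \in H^\bullet(\Mbar_{g,n},\R)[t_1,t_2,\dots] .
$$
\end{definition}

By \eqref{torus}, this class depends continuously on $\alpha$, and the
right-hand side of \eqref{chiodo} is a Riemann sum for it. Thus, if
$\alpha$ is rational, $\Phi_{g,n}(\alpha)$ is the limit of \eqref{chiodo}
as $r$ tends to infinity through multiples of the order of $\alpha$.

\begin{proposition} \label{splitting}
For every stable graph $G$,
$$
\xi_G^*\Phi_{g,n}(\alpha) = \int_{W(G,\alpha)} \prod_{v\in\VERT(G)}
\Phi_{g(v),n(v)}(w|v)\,dw .
$$
\end{proposition}
\begin{proof}
By induction, it suffices to treat a graph $G$ with one edge. By the excess
intersection formula \cite[Appendix A]{GP}, the left-hand side is a sum
over graphs $H$ with a distinguished edge $e=\{f,f'\}$, such that
contraction of all the other edges gives $G$. Each such pair receives two
contributions. The term of $\Phi_{g,n}(\alpha)$ indexed by $H$ is
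multiplied by the excess class $-\psi_f-\psi_{f'}$, so its factor at $e$
becomes $\phi(w_f,\psi_f)\phi(w_{f'},\psi_{f'})-1$. The term indexed by
$H/e$ contributes the factor $1$ at $e$, once we rewrite its integral over
$W(H/e,\alpha)$ as an integral over $W(H,\alpha)$. The other factors of the
two contributions agree. In their sum, $f$ and $f'$ therefore carry the
factors appropriate to legs. Integrating first over the weightings with a
given value of $w_f$, we obtain the right-hand side.
\end{proof}

\subsection{Two specializations}
Let $\Om^k_{g,n}(\alpha)$ be the part of degree $k$ of $\Phi_{g,n}(\alpha)$
at
$$
t_j = \frac{2}{j(j+1)} \quad\text{($j$ odd)} , \qquad t_j=0
\quad\text{($j$ even)} .
$$
By (B), $\ch_j(E\oplus E')$ equals $2\ch_j(E)$ for odd $j$, and vanishes
for even $j>0$. Hence for rational $\alpha$,
\begin{equation} \label{limit}
\Om^k_{g,n}(\alpha) = \lim_{r\to\infty} \Av_r c_k(E\oplus E') .
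\end{equation}

For $k\ge1$, let $P^k_{g,n}(\alpha)$ be the coefficient of the monomial
$t_k$ in $\Phi_{g,n}(\alpha)$. For rational $\alpha$, it is the limit of
$(-1)^{k+1}(k+1)!\Av_r\ch_k(E)$. Only graphs with at most one edge
contribute to it, and the graph with one loop drops out because $B_{k+1}$
has mean zero. For $n\ge1$, we are left with
\begin{equation} \label{P}
P^k_{g,n}(\alpha) = B_{k+1}(0)\,\kappa_k - \sum_{i=1}^n
B_{k+1}(\alpha_i)\,\psi_i^k + \sum_G B_{k+1}(\alpha_J) \sum_{a+b=k-1}
\xi_{G*}\bigl( \psi_f^a(-\psi_{f'})^b \bigr) .
\end{equation}
Here, $G$ runs over the stable graphs with two vertices and one edge
$\{f,f'\}$, and $J$ is the set of legs at the vertex of $f'$. The summand
does not depend on which of the two flags is called $f'$. Proposition
\ref{splitting} gives
\begin{equation} \label{additive}
\xi_G^*P^k_{g,n}(\alpha) = \sum_{v\in\VERT(G)} \int_{W(G,\alpha)}
P^k_{g(v),n(v)}(w|v)\,dw
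\end{equation}
for every stable graph $G$.

\begin{definition}
A real cohomology class of degree $k$ on $\Mbar_{g,n}$ is nef if its
integral over every subvariety of dimension $k$ is non-negative.
\end{definition}

\begin{proposition} \label{properties}
Let $n\ge1$ and $\alpha\in\TT^n_0$.
\begin{enumerate}
\item The classes $\Om^k_{g,n}(\alpha)$ are nef.
\item If $k\ge2g-2+n$, then $\Om^k_{g,n}(\alpha)=P^k_{g,n}(\alpha)=0$.
\item If $G$ has more than $2g-2+n-k$ vertices, then
$\xi_G^*\Om^k_{g,n}(\alpha)=\xi_G^*P^k_{g,n}(\alpha)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (1) and (2), we may suppose by continuity that $\alpha$ is rational.

The Chern classes of a nef vector bundle have non-negative integrals over
effective cycles \cite[Theorem 8.2.1]{Lazarsfeld}. Since $\epsilon$ is
flat, it pulls effective cycles back to effective cycles. By (A), each
class $\Av_rc_k(E\oplus E')$ is therefore nef, and so is the limit
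\eqref{limit}.

By (C), the rank of $E\oplus E'$ is at most $2g-2+n$ on every component of
$\Hbar$, with one exception: the component of trivial covers when $n=1$.
Lemma \ref{top} shows that for $k\ge2g-2+n$, only this component can
contribute to the averages of $c_k(E\oplus E')$ and $\ch_k(E)$. Its
contributions are $r^{-2g}c_k(\EE\oplus\EE)$ and $r^{-2g}\ch_k(\EE)$. These
tend to zero, since $n=1$ forces $g\ge1$. This proves (2).

Every vertex of $G$ has positive valence, so (2) applies to it. By
Proposition \ref{splitting} and \eqref{additive}, the two pullbacks in (3)
vanish unless $k\le\sum_v(N(v)-1)$. By \eqref{euler}, this sum equals
$2g-2+n-|\VERT(G)|$.
\end{proof}

The exceptional component in this proof is the reason for passing to the
limit: for a fixed value of $r$, the analogue of (3) fails on curves with
an unmarked tail.

\section{The integrals in genus $0$}

Let $m\ge4$ and $\alpha\in\TT^m_0$. The quantity
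$(-1)^{|J|}B_{m-2}(\alpha_J)$ is unchanged when a subset
$J\subset\{1,\dots,m\}$ is replaced by its complement. Put
\begin{equation} \label{V}
V_m(\alpha) = \frac12 \sum_{J\subset\{1,\dots,m\}}
(-1)^{|J|}B_{m-2}(\alpha_J) .
\end{equation}

\begin{lemma} \label{genus0}
We have
$$
\int_{\Mbar_{0,m}} P^{m-3}_{0,m}(\alpha) = V_m(\alpha) , \qquad
\int_{\Mbar_{0,m}} \Om^{m-3}_{0,m}(\alpha) = \frac{2}{m-2}\,|V_m(\alpha)| .
$$
\end{lemma}
\begin{proof}
We integrate \eqref{P}. The classes $\kappa_{m-3}$ and $\psi_i^{m-3}$ have
integral $1$, and account for the terms of \eqref{V} in which $J$ or its
complement has at most one element. In the term of a boundary divisor, only
$b=|J|-2$ contributes, and it gives $(-1)^{|J|}B_{m-2}(\alpha_J)$.

In the second formula, we may suppose by continuity that the $\alpha_i$ are
rational and non-zero. Then $\Hbar$ is connected, and $E\oplus E'$ has rank
$m-2$. All of the graphs in \eqref{chiodo} are trees, so \eqref{chiodo}
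equals its limit. Lemma \ref{top} now gives
$\Om^{m-3}_{0,m}(\alpha)=\pm\frac{2}{m-2}P^{m-3}_{0,m}(\alpha)$, and the
integral of the left-hand side is non-negative by Proposition
\ref{properties}.
\end{proof}

\begin{lemma} \label{nonzero}
Any non-zero elements $\alpha_1,\dots,\alpha_{m-2}$ of $\TT$ may be
extended to a point $\alpha\in\TT^m_0$ such that $V_m(\alpha)\ne0$.
\end{lemma}
\begin{proof}
Put $\alpha_{m-1}=t$; this determines $\alpha_m$. Summing over the subsets
which do not contain $m$, we have
$$
V_m(\alpha) = \sum_{J\subset\{1,\dots,m-2\}} (-1)^{|J|} \bigl(
B_{m-2}(\alpha_J) - B_{m-2}(\alpha_J+t) \bigr) .
$$
By \eqref{fourier}, the coefficient of $e(t)$ in this function of $t$ is
$-\gamma_{m-2}\prod_{i=1}^{m-2}(1-e(\alpha_i))$, which is not zero.
\end{proof}

\part{The leading term}

\section{Existence of the expansion}

We recall how \eqref{leading} is obtained. The tautological ring of
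$\Mbar_{g,n}$ is spanned by the cycles $\xi_{G*}\prod_vz_v$, where $z_v$ is
a monomial in the $\psi$ and $\kappa$ classes of $\Mbar_{g(v),n(v)}$
\cite{GP}. By Proposition 2 of \cite{FP}, a monomial of degree at least
$\max(g(v),1)$ is rationally equivalent to a combination of such cycles
whose graphs have at least one edge.

Applying this repeatedly, we see that the ring is spanned by those cycles
for which $\deg z_v\le g(v)-1$ when $g(v)>0$, and $z_v=1$ when $g(v)=0$. If
the graph has $s_0$ vertices of genus $0$, the degree of such a cycle is at
most
$$
|\Edge(G)| + \sum_v (g(v)-1) + s_0 = g-1+s_0 .
$$
In degree $g-1+s$, we therefore have $s_0\ge s$; this is Theorem $\star$ of
\cite{GV}. If, in addition, $G$ has at most $s$ vertices, then $G\in\CG_s$
and the cycle is $\beta_G$. This proves \eqref{leading} in the Chow ring.
It also shows that all tautological classes of degree greater than $g-1+s$
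vanish on $\Mbar_{g,n}^{\le s}$.

\section{Positivity}

\subsection{Nef classes}
The pullback of a nef class is nef, and so is its push-forward by a
forgetful morphism, since forgetful morphisms are flat. The product of a
nef class with an ample divisor is nef; passing to the limit, so is its
product with a nef divisor. We say that a nef class is non-trivial if its
integral over some subvariety is positive.

The divisor $\psi_i$ is nef \cite[Chapter XIV]{ACG}. It is also big, since
its top self-intersection number is $1/(24^gg!)$.

\begin{lemma} \label{positive}
Let $\theta$ be a non-trivial nef class of degree $3g-3+n-d$ on
$\Mbar_{g,n}$. Then $\int\theta x>0$ for every monomial $x$ of degree $d$
in nef and big divisors and the classes $\kappa_a$.
\end{lemma}
\begin{proof}
Fix an ample divisor $A$ on the coarse moduli space. We claim that a nef
class $\theta$ of this degree is non-trivial if and only if $\int\theta
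A^d>0$. The condition is sufficient because a multiple of $A^d$ is an
effective cycle. Conversely, suppose that $\int_Z\theta>0$. For $m$ large
and divisible, $d$ general members of $|mA|$ containing $Z$ intersect
properly, and $Z$ is a component of their intersection. The other
components contribute non-negatively, so $\int\theta A^d>0$.

Let $d\ge1$, and let $D$ be nef and big. By Kodaira's lemma, $D$ is
numerically equivalent to $\varepsilon A+D'$, where $\varepsilon>0$ and
$D'$ is effective. Hence
$$
\int \theta DA^{d-1} \ge \varepsilon \int \theta A^d > 0 ,
$$
and $\theta D$ is again nef and non-trivial. By induction, this proves the
lemma for products of divisors.

Now let $a\le d$, and let $\pi:\Mbar_{g,n+1}\to\Mbar_{g,n}$ be the
forgetful morphism. The class
$\theta\kappa_a=\pi_*(\psi_{n+1}^{a+1}\pi^*\theta)$ is nef, and
$$
\int_{\Mbar_{g,n}} \theta\kappa_aA^{d-a} = \int_{\Mbar_{g,n+1}}
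\psi_{n+1}^{a+1}\,\pi^*(\theta A^{d-a}) .
$$
The nef class $\pi^*(\theta A^{d-a})$ is non-trivial, because every
subvariety of $\Mbar_{g,n}$ is the image of a subvariety of $\Mbar_{g,n+1}$
of the same dimension. By the case already treated, the right-hand side is
positive. Thus $\theta\kappa_a$ is non-trivial, and the lemma follows by
induction on the number of factors of $x$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We introduce $2s$ auxiliary marked points, in order to apply Lemma
\ref{nonzero} at each of $s$ vertices. Let
$\pi:\Mbar_{g,n+2s}\to\Mbar_{g,n}$ be the forgetful morphism, and put
$$
\Om = \int_{\TT_0^{n+2s}} \Om^{N+s}_{g,n+2s}(\alpha)\,d\alpha , \qquad
\theta = \pi_*\Om .
$$
By Proposition \ref{properties}, the class $\theta$ is nef. Its degree is
$N-s=3g-3+n-d$, so it defines a linear form on $H^{2d}(\Mbar_{g,n},\R)$,
$$
\ell(x) = \int_{\Mbar_{g,n}} \theta x = \int_{\Mbar_{g,n+2s}}
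\Om\,\pi^*x .
$$

Suppose that $x$ vanishes on $\Mbar_{g,n}^{\le s}$. By Lemma \ref{gysin}
and \eqref{pullback}, $\pi^*x$ is a sum of classes $\xi_{G'*}z'$, where
$G'$ has more than $s=(N+2s)-(N+s)$ vertices. By Proposition
\ref{properties}, $\xi_{G'}^*\Om=0$, and so $\ell(x)=0$. Thus $\ell$
descends to the image of $H^{2d}(\Mbar_{g,n},\R)$ in
$H^{2d}(\Mbar_{g,n}^{\le s},\R)$. We extend it arbitrarily to the whole of
this space.

Next, let $G\in\CG_s$. Each graph $G'$ obtained by attaching the auxiliary
legs to $G$ has $\dim\Mbar_{G'}=N+s$. By \eqref{pullback} and Proposition
\ref{splitting},
\begin{equation} \label{ellG}
\ell(\beta_G) = \sum_{G'} \int_{W(G')} \prod_{v\in\VERT(G')} \Bigl(
\int_{\Mbar_{0,n(v)}} \Om^{n(v)-3}_{0,n(v)}(w|v) \Bigr)\,dw .
\end{equation}
All of the integrands are continuous and non-negative, so it suffices to
find one graph $G'$ and one weighting at which the integrand is positive.

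Take a graph $G'$ with exactly two auxiliary legs at each vertex. Assign
arbitrary non-zero weights to the flags of $G$, subject only to the
condition that the two weights on each edge sum to zero. By Lemma
\ref{nonzero}, we may choose weights on the two auxiliary legs at each
vertex $v$ so that the weights at $v$ sum to zero and $V_{n(v)}(w|v)\ne0$.
These choices are independent of one another, and together they define a
weighting of $G'$. By Lemma \ref{genus0}, the integrand of \eqref{ellG} is
positive there. Hence $\ell(\beta_G)>0$, which is (1).

The set $\CG_s$ is not empty: contract $N-s$ edges of a spanning tree in a
trivalent graph of genus $g$ with $n$ legs. It follows from (1) that
$\theta$ is non-trivial, and Lemma \ref{positive} gives (2). \qed

\subsection{Proof of Corollary \ref{depth}}
We have recalled that (1) implies (2), and it is clear that (2) implies
(3). Suppose that $d\le g-1+s$, and put $s'=\min(s,N)$, so that $d\le
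g-1+s'$. If $A$ is an ample divisor, the linear form of Theorem \ref{main}
is positive on $xA^{g-1+s'-d}$. Hence $x$ is non-zero in the cohomology of
$\Mbar_{g,n}^{\le s'}=\Mbar_{g,n}^{\le s}$, and (3) fails. \qed

\subsection{Proof of Theorem \ref{irreducible}}
The set $\CG_1$ consists of the graph with one vertex and $g$ loops, whose
cycle is $\beta_{g,n}$. By Theorem \ref{main}, this cycle is non-zero in
the cohomology of $\Mbar_{g,n}^{\le1}$. By \eqref{leading}, it spans the
tautological classes of degree $g$ there. Only the value of the coefficient
remains to be checked, and for $m=0$ it is given by \eqref{JW}.

Consider the operation $z\mapsto\pi_*(\psi_{n+1}z)$ from cycles on
$\Mbar_{g,n+1}$ to cycles on $\Mbar_{g,n}$. By the dilaton equation on
$\Mbar_{0,2g+n+1}$, it sends $\beta_{g,n+1}$ to $N\beta_{g,n}$. It also
preserves the property of being supported on reducible curves. Indeed, let
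$G$ have at least two vertices. If the leg $n+1$ lies on a trivalent vertex
of genus $0$, then $\xi_G^*\psi_{n+1}=0$. Otherwise, removal of this leg
leaves a stable graph with the same vertices. The formula now follows on
applying the operation $m$ times to the relation \eqref{JW} for the
monomial $\prod_i\psi_i^{k_i}\prod_j\psi_{n+j}^{l_j}$ on $\Mbar_{g,n+m}$.
\qed

\section{The calculation of $\sum\mu(G)c_G$} \label{sumrule}

\subsection{Proof of Theorem \ref{rule}}
This time, we introduce a single auxiliary point, labelled $0$. Let
$\pi:\Mbar_{g,n+1}\to\Mbar_{g,n}$ be the morphism which forgets it. Put
$K=N-s+1\ge1$, and consider the Fourier coefficient
$$
Q = -\frac{1}{\gamma_{K+1}} \int_{\TT_0^{n+1}}
P^K_{g,n+1}(\alpha)\,e(-\alpha_0)\,d\alpha .
$$
By Proposition \ref{properties}, $\xi_G^*Q=0$ whenever $G$ has more than
$(N+1)-K=s$ vertices. By Lemma \ref{gysin} and \eqref{pullback}, an
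expansion \eqref{leading} therefore gives
\begin{equation} \label{pairing}
\int Q\,\pi^*x = \sum_{G\in\CG_s} c_G \int Q\,\pi^*\beta_G .
\end{equation}
We evaluate the two sides. Observe first that if $0\in
J\subset\{0,\dots,n\}$, the characters $\nu\alpha_J$ and $\alpha_0$ of
$\TT^{n+1}_0$ are equal only when $J=\{0\}$ and $\nu=1$.

\begin{lemma}
$\displaystyle \int Q\,\pi^*x = \sum_{h=0}^g \frac{(-1)^h}{24^h\,h!}\,
\<\tau_{K-3h}\,\tau_{k_1}\dots\tau_{k_n}\>_{g-h}$
\end{lemma}
\begin{proof}
In \eqref{P}, take $f'$ to be the flag on the side of the leg $0$. By
\eqref{fourier} and the above observation,
$$
Q = \psi_0^K + \delta_{n,1}(-1)^{K+1}\psi_1^K - \sum_h \sum_{a+b=K-1}
\xi_{G_h*}\bigl( \psi_f^a(-\psi_{f'})^b \bigr) .
$$
Here, $G_h$ is the graph in which the vertex of $f'$ has genus $h$ and
carries only the leg $0$. The index $h$ runs from $1$ to $g$, or from $1$
to $g-1$ if $n=1$.

The difference $\psi_i-\pi^*\psi_i$ is annihilated by both $\psi_0$ and
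$\psi_i$. Hence $\psi_0^K$ contributes the term $h=0$ of the sum. On
$\Mbar_{G_h}$, the classes $\pi^*\psi_i$ and $\psi_i$ agree, and the
integral over the factor $\Mbar_{h,2}$ forces $b=3h-1$ and $a=K-3h$. Since
$\<\tau_0\tau_{3h-1}\>_h=1/(24^hh!)$, the graph $G_h$ contributes the
$h$th term of the sum. Finally, if $n=1$, then $K+k_1=3g-1$, and the term
involving $\psi_1^K$ contributes
$$
(-1)^{K+1}\<\tau_0\tau_{3g-1}\>_g = \frac{(-1)^g}{24^g\,g!}\,(-1)^{k_1} .
$$
By our convention, this is the term $h=g$.
\end{proof}

\begin{lemma}
If $G\in\CG_s$, then $\int Q\,\pi^*\beta_G=\mu(G)$.
\end{lemma}
\begin{proof}
By \eqref{pullback}, the integral is the sum over $v\in\VERT(G)$ of the
integrals of $Q$ over $\Mbar_{G_v}$, where $G_v$ is obtained by attaching
the leg $0$ to $v$. By \eqref{additive}, the pullback of $Q$ to
$\Mbar_{G_v}$ is a sum of classes, each of which comes from a single
factor. The factor belonging to $v$ has positive dimension. Hence the
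integral vanishes unless all of the other vertices are trivalent.

In that case, $v$ has valence $K+3$ in $G_v$. By Lemma \ref{genus0} and
\eqref{fourier}, the integral equals
$$
\sum_{J\ni0} (-1)^{|J|-1} \sum_{\nu\ne0} \nu^{-K-1} \int_{W(G_v)}
e(\nu w_J-\alpha_0)\,dw ,
$$
where $J$ runs over the sets of flags at $v$ which contain the leg $0$, and
$w_J=\sum_{f\in J}w_f$.

Suppose that $J$ contains some, but not all, of the flags of a branch at
$v$. Then there is a cycle in $G_v$ which leaves $v$ by a flag in $J$ and
returns by a flag not in $J$. Adding a weighting supported on this cycle
changes $w_J$ arbitrarily and does not change $\alpha$, so the integral
over $W(G_v)$ vanishes.

Otherwise, $J$ is the set of flags at $v$ of a union of branches, and $w_J$
is the sum of the weights of the legs in these branches. By the observation
following \eqref{pairing}, the integral over $W(G_v)$ is $1$ if $\nu=1$ and
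the only such leg is $0$, and it vanishes in all other cases. Thus, we must
sum $(-1)^{|J|-1}$ over all sets of branches of $G$ at $v$ which contain no
leg. The result is $\prod_b(1+(-1)^{|b|})$.
\end{proof}

Together with \eqref{pairing}, these two lemmas prove Theorem \ref{rule}.
\qed

\subsection{Examples}
When $s=1$, the unique graph has $\mu(G)=2^g$. For the monomial
$\psi_1\psi_2$ on $\Mbar_{2,2}$, Theorem \ref{rule} says that
$$
4\,c_G = \<\tau_4\tau_1\tau_1\>_2 - \tfrac{1}{24}\<\tau_1\tau_1\tau_1\>_1
= \tfrac{1}{96} - \tfrac{1}{288} = \tfrac{1}{144} ,
$$
in agreement with \eqref{genus2}. In any genus, the right-hand side of
Theorem \ref{rule} for $s=1$ equals $4^{-g}/\prod_i(2k_i+1)!!$, by the
results of Liu and Xu \cite{LX}. This gives a second derivation of the
coefficient in \eqref{JW}.

For an example with $s=2$, take $\psi_1^3$ on $\Mbar_{2,1}$. Here,
$$
\sum_{G\in\CG_2} \mu(G)\,c_G = \<\tau_2\tau_3\>_2 - \tfrac{1}{1152} =
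\tfrac{29}{5760} - \tfrac{5}{5760} = \tfrac{1}{240} .
$$
Let us compare this with the expansion obtained on multiplying Mumford's
formula for $\psi_1^2$ by $\psi_1$. Its leading term may be written using
two graphs. The first has two loops joined by an edge, and has $\mu(G)=0$.
In the second, a vertex carrying a loop is joined by two edges to a vertex
carrying the leg. This graph has $\mu(G)=2$ and coefficient $1/480$, as the
theorem requires.

\end{document}
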